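\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\As}{\mathcal{A}_{\mathrm{s}}}
\newcommand{\Aw}{\mathcal{A}_{\mathrm{w}}}
\newcommand{\Xw}{X_{\mathrm{w}}}
\newcommand{\Dc}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\la}{\lessapprox}

\title{Energy jumps and strong attractors of evolutionary systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An evolutionary system with an energy inequality is known to have a strongly compact strong global attractor, and a strong tracking property, provided that its complete trajectories are strongly continuous. We remove this hypothesis. If $J$ is the largest jump of the energy along a complete trajectory, then the measure of noncompactness of the weak global attractor is exactly $\sqrt J$, and strong tracking holds up to an error $2\sqrt J$. We then show that $J$ can be positive for the 3D Navier-Stokes equations with an arbitrarily small time-periodic force in $L^2_{\mathrm{loc}}(\R;V')$. To this end we construct a Leray-Hopf solution, with a force in this class, that loses all of its energy in one instant. In particular, the energy equality fails for Leray-Hopf solutions with forces in $L^2_tH^{-1}_x$.
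\end{abstract}

\section{Introduction}

The long-time behavior of Leray-Hopf solutions of the 3D Navier-Stokes equations (NSE) is described by the weak global attractor of Foias \& Temam \cite{FT}. It is a long-standing question whether this set is compact and attracting in the energy norm. Conditional answers were given by Ball \cite{B}, Rosa \cite{R}, and Cheskidov \& Foias \cite{CF}. Cheskidov \cite{C} proved a general theorem for evolutionary systems with an energy inequality: if all complete trajectories are strongly continuous, then the weak global attractor is a strongly compact strong global attractor, and every trajectory is eventually tracked in norm by complete ones. Cheskidov \& Lu \cite{CL} extended this to the 3D NSE with time-dependent forces in $L^2_{\mathrm{loc}}(\R;V')$, including all translation compact ones. Lu \cite{Lu} showed that finitely many pieces of complete trajectories suffice for the tracking. These theorems all assume the strong continuity.

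In this paper we determine what remains true without that assumption, and we show that it can fail. Let $J$ be the supremum of the energy jumps on complete trajectories. We prove that the best radius within which a finite set can attract the system in norm is exactly $\sqrt J$, and that finite strong tracking holds with any error larger than $2\sqrt J$ (Theorem~\ref{t:track}). The known results correspond to $J=0$.

One would like to know that $J=0$ for the 3D NSE. For the forces considered in \cite{CL,Lu} this is false. We construct a Leray-Hopf solution $u$, smooth for $t\ne0$, with an arbitrarily small force $f\in L^2(\R;V')$, such that
\[
\lim_{t\uparrow0}\|u(t)\|_{L^2}>0,\qquad u(0)=0
\]
(Theorem~\ref{t:jump}). Consequently, there are small time-periodic forces for which no strongly compact attractor exists, and translation compact forces for which strong tracking fails (Theorem~\ref{t:NSE}).

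The space $L^2_tV'$ is the standard class of forces in the Leray-Hopf theory, and to our knowledge no failure of the energy equality was known in it. The closest result is due to Cheskidov \& Luo \cite{CLuo}. They obtained an energy jump with $f\in L^{2-\epsilon}_tH^{-1}_x$ for every $\epsilon>0$, and left the endpoint open. The singular solutions of Galdi \& Gazzola \cite{GG} satisfy the energy equality. In the blow-up with a smooth force announced by OpenAI (see Lei \& Ren \cite{LR}), the energy of the collapsing core tends to zero \cite{PG}. The energy equality with forces in $L^2_tV'$ also arises in the theory of large deviations; see Gess, Heydecker \& Wu \cite{GHW}.

Our solution is a collapsing sheet whose residual stress is cancelled by oscillations. Cancelling a stress in this way is the basic idea of convex integration \cite{DS}, and a slender self-similar flow corrected by pulses is also the plan of the OpenAI construction \cite{LR}. There the pulses draw energy from the mean flow. Here the mean flow has to keep its energy, so we design a sheet whose stress is almost orthogonal to its shear. We produce that stress by shear waves of Kelvin and Orr \cite{O,CC}, which grow and then return what they have borrowed. The picture of elastic exchanges between layers of fluid, steered by a small force, goes back to Shnirelman \cite{Sh}.

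Our forces depend on time and are not smooth at the singular instant. Theorem~\ref{t:track} applies to a time-independent force, which is the case treated in \cite{C}, but we do not decide whether $J=0$ there.

The paper is organized as follows. Section 2 recalls evolutionary systems, and Section 3 contains the attraction and tracking theorem. In Section 4 we construct the collapsing sheet. In Section 5 we show that the force needed to sustain a thin sheet is controlled by the work of its stress. Finally, in Section 6 we assemble the solution of the 3D NSE and draw the consequences for attractors.

\section{Evolutionary system}

Let $H$ be a separable Hilbert space with norm $\|\cdot\|$, and let $X\subset H$ be bounded and weakly closed. We write $\Xw$ for $X$ with its weak topology, which is compact and metrizable. Spaces of continuous functions on unbounded intervals carry the topology of locally uniform convergence.

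\begin{definition}[\cite{CF,C}]
An evolutionary system $\Dc$ assigns to each interval $I=[T,\infty)$ or $I=\R$ a set $\Dc(I)$ of functions $I\to X$, called trajectories, in such a way that
\begin{enumerate}
\item $\Dc([0,\infty))\ne\emptyset$;
\item time translates of trajectories, and their restrictions to half-lines $[T,\infty)$, are trajectories;
\item a function on $\R$ is a trajectory if its restrictions to all such half-lines are.
\end{enumerate}
\end{definition}

The elements of $\K=\Dc(\R)$ are the complete trajectories. Let $R(t)X=\{u(t):u\in\Dc([0,\infty))\}$. A set is weakly (strongly) attracting if each of its neighborhoods of fixed radius in the weak (strong) metric contains $R(t)X$ for all large $t$. The global attractors $\Aw$ and $\As$ are the minimal closed attracting sets in the respective metrics. We use the assumptions of \cite{C}, the last one in a slightly weaker form.
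\begin{itemize}
\item[A1] $\Dc([0,\infty))$ is a compact subset of $C([0,\infty);\Xw)$.
\item[A2] For each $\epsilon>0$ there is $\delta>0$ such that $\|u(t)\|\le\|u(s)\|+\epsilon$ for all $u\in\Dc([0,\infty))$, all $t>0$, and a.e.\ positive $s\in(t-\delta,t)$.
\item[A3] If trajectories $u_n$ converge to a trajectory $u$ in $C([0,T];\Xw)$, then a subsequence converges strongly a.e.\ in $[0,T]$.
\end{itemize}
The following facts are proved in \cite[Section 5]{C} under A1 alone. We have $\Aw=\{v(0):v\in\K\}$, and $\As=\Aw$ whenever $\As$ exists. Moreover,
\begin{equation}\label{e:F}
\parbox{0.85\textwidth}{if $u_n\in\Dc([0,\infty))$ and $t_n\to\infty$, then a subsequence of $u_n(\cdot+t_n)$ converges to some $v\in\K$ in $C([-T,T];\Xw)$ for every $T$.}
\end{equation}

\section{Energy jumps and tracking properties}

Let $\Dc$ satisfy A1--A3. For $v\in\K$ and $t\in\R$ define
\[
j(v,t):=\limsup_{s\uparrow t}\|v(s)\|^2-\|v(t)\|^2=\limsup_{s\uparrow t}\|v(s)-v(t)\|^2,
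\qquad J:=\sup_{v,t}j(v,t).
\]
The two expressions agree because $v$ is weakly continuous. The next lemma is a quantitative form of the energy argument of \cite{B,R,C}.

\begin{lemma}\label{l:jump}
Let $v\in\K$, and let $u_n\in\Dc([t-1,\infty))$ converge to $v$ in $C([t-1,t+1];\Xw)$. If $t_n\to t$, then
\[
\limsup_{n\to\infty}\|u_n(t_n)-v(t)\|^2\le j(v,t).
\]
\end{lemma}
\begin{proof}
Passing to a subsequence, we may assume that the upper limit is a limit and that $u_n\to v$ strongly a.e. Take $\epsilon>0$ and $\delta<1$ as in A2. For a.e.\ $s\in(t-\delta/2,t)$ we have $\|u_n(t_n)\|\le\|u_n(s)\|+\epsilon$ for all large $n$, and hence $\limsup\|u_n(t_n)\|\le\|v(s)\|+\epsilon$. Letting $s\uparrow t$ and then $\epsilon\to0$, we get $\limsup\|u_n(t_n)\|^2\le\|v(t)\|^2+j(v,t)$. Since $u_n(t_n)\to v(t)$ weakly, the claim follows by expanding the square.
\end{proof}

\begin{theorem}\label{t:track}
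Let $\Dc$ satisfy A1, A2, and A3. For any $\epsilon,T>0$ there exist $t_0$ and $v_1,\dots,v_k\in\K$ with the following property. For every $u\in\Dc([0,\infty))$ and $t^*\ge t_0$ there is an index $i$ such that
\begin{equation}\label{e:track}
\|u(t^*)-v_i(0)\|<\sqrt J+\epsilon,\qquad
\sup_{0\le t\le T}\|u(t^*+t)-v_i(t)\|<2\sqrt J+\epsilon .
\end{equation}
The radius $\sqrt J$ is optimal: for every nonempty strongly compact $Z\subset H$ and every $t\ge0$,
\begin{equation}\label{e:lower}
\sup_{x\in R(t)X}\operatorname{dist}(x,Z)\ge\sup_{x\in\Aw}\operatorname{dist}(x,Z)\ge\sqrt J .
\end{equation}
\end{theorem}
\begin{proof}
Fix $v\in\K$, let $u_n\to v$ in $\Dc([-1,\infty))$, and let $t_n\to t$ in $[0,T]$. Applying Lemma~\ref{l:jump} to $u_n$ and to the constant sequence $v$, we obtain
\[
\limsup\|u_n(0)-v(0)\|\le\sqrt J,\qquad \limsup\|u_n(t_n)-v(t_n)\|\le2\sqrt J .
\]
Therefore $v$ has an open neighborhood $O_v$ in $\Dc([-1,\infty))$ whose elements satisfy \eqref{e:track} with $t^*=0$ and $v_i=v$. By \eqref{e:F}, the restrictions of complete trajectories to $[-1,\infty)$ form a compact set, so finitely many $O_{v_i}$ cover them. By \eqref{e:F} again, the union of these sets contains $u(\cdot+t^*)$ for all $u\in\Dc([0,\infty))$ once $t^*$ is large. This proves \eqref{e:track}.

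The first inequality in \eqref{e:lower} holds because $\Aw\subset R(t)X$. For the second, take $v\in\K$ and $s_n\uparrow s$ with $\|v(s_n)-v(s)\|^2\to j(v,s)$. Let $z_n\in Z$ be nearest to $v(s_n)$. We may assume that $z_n\to z$ strongly. Then $\|v(s_n)-z_n\|^2\to j(v,s)+\|v(s)-z\|^2\ge j(v,s)$.
\end{proof}

\begin{corollary}\label{c:iff}
The Hausdorff measure of noncompactness of $\Aw$ equals $\sqrt J$. A strongly compact strong global attractor exists if and only if $J=0$, and this happens if and only if all complete trajectories are strongly continuous.
\end{corollary}
\begin{proof}
The first two statements follow from Theorem~\ref{t:track}. The last one is Lemma~\ref{l:jump} with $u_n=v$.
\end{proof}

\section{A collapsing sheet}

We write points of $\R^3$ as $(x,y)$ with $x\in\R^2$. In a thin layer around a horizontal plane the pressure is negligible, and only the vertical flux of horizontal momentum matters. This suggests the following definition.

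\begin{definition}
A sheet flow on a time interval $I$ is a pair of smooth fields $U,S:\R^3\times I\to\R^2$, compactly supported in space locally uniformly in time, such that $U$ is odd in $x$, $\dv_xU$ is even in $y$, and
\begin{equation}\label{e:sheet}
\partial_tU+\dv_x(U\otimes U)+\partial_y(vU+S)=0,\qquad v:=-\int_0^y\dv_xU\,dy'.
\end{equation}
Its work is $W:=\int_I\int_{\R^3}|S\cdot\partial_yU|$.
\end{definition}

Fix $a\in(3/8,2/5)$. The scaling
\[
(U_\tau,S_\tau)(x,y,t):=(\tau^{1-a}U,\tau^{3a}S)(\tau^ax,\tau^{2-4a}y,\tau t)
\]
preserves \eqref{e:sheet}, the energy, and the work.

\begin{proposition}\label{p:sheet}
For each $\epsilon\in(0,1]$ there exist $\tau_0,E_0,C>0$, $R_0\ge1$, and a sheet flow $(U,S)$ on $[-\tau_0,0)$ such that $\int|U|^2\,dx\,dy\to E_0$ as $t\uparrow0$, and the following holds. For $\tau\le\tau_0$, the flow $(U_\tau,S_\tau)$ on $[-1,-\frac12]$ is supported in $(-R_0,R_0)^3$, has $C^{10}$ norm at most $C\tau^{-50\epsilon}$, and has work at most $C\tau^{\epsilon/2}$.
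\end{proposition}

The flow consists of two rings that spiral inward with opposite swirls. They shed fluid at rest into the gap between them while keeping their energy.

\begin{proof}
Identify $\R^2$ with $\mathbb C$, and write $U=(U_r+iU_\phi)x/r$, where $r=|x|$. Put
\[
\tau=-t,\qquad\rho=r\tau^{-a},\qquad D_0=\tau^{2-4a},\qquad\theta=\tau^\epsilon,\qquad\eta=\theta^2,
\]
and let $\tau$ be small. We first work in $y\ge0$.

\emph{Step 1: the main layer.} Let $b=\sqrt{a(1-a)}$, $\Psi_*=-a+ib$, and $\Psi_c=ia/(2b)$. A direct computation gives
\begin{equation}\label{e:alg}
|\Psi_*-\Psi_c|=|\Psi_c|,\qquad \Psi_*+\Psi_*^2=(2-2a)(\Psi_*-\Psi_c).
\end{equation}
Thus there is a smooth $\Gamma:\R\to\mathbb C$, with values on the circle $|\Gamma-\Psi_c|=|\Psi_c|$, equal to $0$ on $(-\infty,0]$ and to $\Psi_*$ on $[1,\infty)$. Let $\Psi(\zeta)=\Gamma(\zeta/\eta)$ for $\zeta\le\frac12$ and $\Psi(\zeta)=\Gamma((1-\zeta)/\eta)$ for $\zeta\ge\frac12$.

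Choose a nonzero $g\ge0$ in $C_c^\infty((2,3))$, and $c\in C_c^\infty((1,4))$ with $c=1$ on $[2,3]$. Both are evaluated at $\rho$. With $k=(2-2a)g$ and $\gamma=(2-4a)/a$, set
\[
D=D_0(g+\eta),\qquad Y_0=D_0\rho^\gamma\Big(1+\frac1a\int_0^\rho s^{-\gamma-1}k(s)\,ds\Big).
\]
Then $\partial_tY_0=\tau^{1-4a}k$, and $Y_0\ge D_0$ for $\rho\ge1$. The main layer is
\[
U^0=\frac x\tau\,c^2\,\Psi(\zeta),\qquad\zeta=\frac{y-Y_0}D .
\]

\emph{Step 2: the exact balance of momentum.} Put $m=D_0c^2(g+\theta)$. We will arrange that
\begin{equation}\label{e:mom}
\int_0^\infty\! U_r\,dy=-\frac{ar}\tau m,\quad
\int_0^\infty\! U_r^2\,dy=\frac{a^2r^2}{\tau^2}m,\quad
\int_0^\infty\! U_\phi^2\,dy=\frac{r^2}{\tau^2}\big(b^2m+a\epsilon\theta D_0c^2\big).
\end{equation}
Since $cg=g$, the corresponding integrals of $U^0$ are
\[
\frac r\tau D_0c^2(-ag+\eta p_1),\qquad\frac{r^2}{\tau^2}D_0c^2(a^2g+\eta p_2),\qquad\frac{r^2}{\tau^2}D_0c^2(b^2g+\eta p_3),
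\]
where the $p_i$ are smooth functions of $(\rho,\eta)$ up to $\eta=0$. Take real $Z_1,Z_2\in C_c^\infty((0,1))$ with disjoint supports, $\int Z_1=\int Z_2^2=1$, and $\int Z_2=0$. Let $U=U^0+U^1$, where
\begin{gather*}
U^1=\frac x\tau\Big(c^2\alpha_1Z_1(y/D_0)+c\,(\alpha_2+i\alpha_3)Z_2(y/D_0)\Big),\\
\alpha_1=-a\theta-\eta p_1,\qquad
\alpha_2^2=a^2\theta-\eta p_2-c^2\alpha_1^2\!\int\! Z_1^2,\qquad
\alpha_3^2=(b^2+a\epsilon)\theta-\eta p_3 .
\end{gather*}
For small $\theta$, the quotients $\alpha_1/\theta$, $\alpha_2/\theta^{1/2}$, $\alpha_3/\theta^{1/2}$ are real smooth functions of $(\rho,\theta)$. The fields $U^0$ and $U^1$ have disjoint supports, so \eqref{e:mom} holds.

Define $v$ by \eqref{e:sheet}, and let
\[
S=\int_y^\infty(\partial_tU+U\cdot\nabla_xU+v\,\partial_yU)\,dy'.
\]
Then \eqref{e:sheet} holds for $y\ge0$. At $y=0$ the radial component of $S$ satisfies
\begin{align*}
rS_r&=\partial_t\Big(r\int_0^\infty U_r\Big)+\partial_r\Big(r\int_0^\infty U_r^2\Big)-\int_0^\infty U_\phi^2\\
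&=\frac{ar^2}{\tau^2}\big(3a-1+\tau\partial_\tau+ar\partial_r\big)m-\int_0^\infty U_\phi^2=0,
\end{align*}
because $(\tau\partial_\tau+ar\partial_r)m=(2-4a)m+\epsilon\theta D_0c^2$. Near $y=0$ we have $U=0$, so $S$ is azimuthal and independent of $y$ there. Extending $U_r,S_\phi$ as even and $U_\phi,S_r$ as odd functions of $y$, we obtain a smooth sheet flow.

By \eqref{e:mom}, its energy tends to $E_0=4\pi a\int\rho^3g\,d\rho$. The statement about the support is clear. In the rescaled variables each derivative of $U$ costs at most a factor $C\eta^{-2}$, and $S$ involves at most two derivatives. Hence the $C^{10}$ norms are $O(\eta^{-24})=O(\tau^{-48\epsilon})$.

\emph{Step 3: the work.} In the main layer $0\le\zeta\le1$, use $(x,\zeta,t)$ as coordinates, so that $\partial_t$ and $\nabla_x$ are now taken at fixed $\zeta$. With $\omega=v-(\partial_t+U\cdot\nabla_x)(Y_0+\zeta D)$, equations \eqref{e:sheet} become
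\[
\partial_\zeta\omega=-\partial_tD-\dv_x(DU),\qquad
-\partial_\zeta S=D(\partial_t+U\cdot\nabla_x)U+\omega\,\partial_\zeta U .
\]
Write $\omega=\tau^{1-4a}\hat\omega$ and $S=\tau^{-4a}x\hat S$. We have $\Psi=\Psi_*$ outside two intervals of length $\eta$, on which $\Psi$ and $\tau\partial_t\Psi$ are bounded. Also $D=\eta D_0$ wherever $c\neq1$. So, up to errors that are $O(\eta)$ in $L^1(0,1;d\zeta)$,
\begin{align*}
\partial_\zeta\hat\omega&=(2-4a)g-a\rho g'+a(2g+\rho g')=k,\\
-\partial_\zeta\hat S&=g(\Psi_*+\Psi_*^2)+c^2\hat\omega\Psi'=k(\Psi_*-\Psi_c)+c^2\hat\omega\Psi',
\end{align*}
where we used \eqref{e:alg}. At $\zeta=0$ we have $U=0$ and $v=-\dv_x\int_0^\infty U^1dy=O(\theta\tau^{1-4a})$. Thus $\hat\omega(0)=-k+O(\theta)$, and so $\hat\omega=-k(1-\zeta)+O(\theta)$. Now integrate from $\zeta=1$, where $\hat S=0$. Since $\int|\Psi'|\,d\zeta\le C$, we find
\[
\hat S=O(\theta)\ \text{ on }[1-\eta,1],\qquad \hat S=k(\Psi-\Psi_c)+O(\theta)\ \text{ on }[0,\eta].
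\]
As $\Psi$ moves on a circle centered at $\Psi_c$, the vectors $\Psi-\Psi_c$ and $\Psi'$ are orthogonal. Therefore $\int_0^1|\hat S\cdot\Psi'|\,d\zeta=O(\theta)$, and the main layer contributes $O(\theta)$ to the work of $(U_\tau,S_\tau)$.

Below the main layer $U=U^1$, whose rescaled $C^1$ norm is $O(\theta^{1/2})$. The rescaled stress is bounded there, because $\hat S(0)=O(1)$. This region contributes $O(\theta^{1/2})$, which concludes the proof.
\end{proof}

\section{Sustaining a sheet by shear waves}

On the torus $\mathbb T_\Lambda=(\R/\Lambda\mathbb Z)^3$, let $H$ and $V$ be the spaces of divergence-free fields with zero mean in $L^2$ and $H^1$. Let $\PP$ be the orthogonal projection of $L^2$ onto $H$, let $\|\cdot\|$ be the $L^2$ norm, and put
\[
\|F\|_{V'}=\sup\Big\{\int F\cdot\varphi:\varphi\in V,\ \|\nabla\varphi\|\le1\Big\},\qquad
\N(u)=\partial_tu+\dv(u\otimes u).
\]
We regard $\R^2$ as the horizontal plane in $\R^3$, set $e=(0,0,1)$, and write $b=b'+b_3e$ for $b\in\R^3$. In this section the vertical variable of a sheet flow is called $Y$, and it is evaluated at $Y=y/h$.

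\begin{proposition}\label{p:cost}
There is an absolute constant $\beta>0$, and for each $R_0\ge1$ there are $h_0,C>0$, with the following property. Let $0<h\le h_0$, $h^\beta\le\mu\le1$, $\nu=\mu h^2$, and $\Lambda\ge5R_0$. Let $(U,S)$ be a sheet flow on $I=[-1,-\frac12]$ with work $W$, supported in $(-R_0,R_0)^3$, and with $C^{10}$ norm at most $\mu^{-1/4}$. Put $U^h=U(x,y/h,t)$. Then there is a smooth field $u$ on $\mathbb T_\Lambda\times I$, with values in $H$ and equal to $\PP U^h$ near the ends of $I$, such that $\|u-U^h\|^2\le h^{3/2}$ on $I$ and
\begin{equation}\label{e:cost}
\int_I\big(\nu\|\nabla u\|^2+\nu^{-1}\|\N(u)\|_{V'}^2\big)\,dt\le Ch\,(W+\mu^{1/2}).
\end{equation}
\end{proposition}

We begin with waves in a constant shear $\sigma$. The point of the next lemma is that a flux orthogonal to $\sigma$ costs arbitrarily little.

\begin{lemma}\label{l:wave}
Let $\sigma,S\in\R^2$ and $M\ge1$. There are two waves, each consisting of $\kappa\in\R^2\setminus\{0\}$ and smooth functions $b,r:(-M,M)\to\R^3$, $\pi:(-M,M)\to\R$ with compact support, such that
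\[
b\cdot\xi=0,\qquad \dot b+b_3\sigma=\pi\xi+r,\qquad\text{where }\ \xi(s)=\kappa-s(\kappa\cdot\sigma)e,
\]
and, summing over the two waves,
\begin{equation}\label{e:wave}
\sum\frac1{8M}\int b_3b'\,ds=S,\qquad
\sum\frac1M\int\Big(|\xi|^2|b|^2+\frac{|r|^2}{|\xi|^2}\Big)ds\le C\Big(|S\cdot\sigma|+\frac{|S|}M\Big).
\end{equation}
Moreover, $|\kappa|^{\pm1},|b|,|\dot b|,|r|,|\pi|\le C(M+|\sigma|+|S|)^C$. Here $C$ is an absolute constant.
\end{lemma}
\begin{proof}
Choose an orthonormal basis $e_1,e_2$ of $\R^2$ with $\sigma=|\sigma|e_1$, and write $S=S_1e_1+S_2e_2$. Put $K=1+|\sigma|M$ and $\vartheta=|\sigma|s$. Fix an even function in $C_c^\infty((-1,1))$, with values in $[0,1]$ and equal to $1$ on $[-\frac12,\frac12]$, and let $\chi$ be its value at $s/M$.

For the first wave take $\kappa=K^{-1}M^{-1/2}e_1$, so that $\xi=|\kappa|(e_1-\vartheta e)$, and
\[
b=\chi\,(K|\alpha|\,B+\alpha e_2),\qquad B=\frac{\vartheta e_1+e}{1+\vartheta^2}.
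\]
Then $B\cdot\xi=0$, and $\dot B+B_3\sigma=2|\sigma|(1+\vartheta^2)^{-2}(e_1-\vartheta e)$ is parallel to $\xi$. This defines $\pi$ and leaves $r=\dot\chi\,(K|\alpha|B+\alpha e_2)$. The $e_1$ component of $b_3b'$ is odd in $s$, so
\[
\int b_3b'\,ds=K\alpha|\alpha|\,e_2\int\frac{\chi^2\,ds}{1+\vartheta^2}.
\]
The last integral is comparable to $M/K$. Hence we can make the left side equal to $8MS_2e_2$ with $\alpha^2\le C|S_2|$. We have $|\xi|^2|b|^2\le2|\kappa|^2K^2\alpha^2=2\alpha^2/M$. Where $\dot\chi\ne0$ we have $1+\vartheta^2\ge K^2/8$, so that $|r|\le C|\alpha|/M$ and $|\xi|^2\ge1/(8M)$. Thus this wave contributes at most $C|S_2|/M$ to the second sum in \eqref{e:wave}.

For the second wave take $\kappa=\xi=(K/M)^{1/2}e_2$, $b=\chi\,(|\alpha|e+\alpha e_1)$, and $\pi=0$, with a new $\alpha$. We get $\int b_3b'\,ds=8MS_1e_1$ with $\alpha^2\le C|S_1|$. Since $|r|\le C|\alpha|K/M$, the contribution is at most $C\alpha^2K/M\le C(|S\cdot\sigma|+|S_1|/M)$. The polynomial bounds are evident from the formulas.
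\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:cost}]
We write $U$ for $U^h$, and let $\partial_Y=h\partial_y$ and $\nabla=(\nabla_x,\partial_y)$. The notation $A\la B$, or $A=O(B)$, means $|A|\le C(R_0)\mu^{-m}B$ with an absolute exponent $m$. Put
\[
\ell=h^{1/20},\qquad N=(\nu h)^{-1/2}=\mu^{-1/2}h^{-3/2},\qquad\Omega=\{|x_1|,|x_2|,|y|/h<2R_0\}.
\]
Only finitely many such estimates occur. We may therefore take $\beta$ and $h_0$ so small that every quantity $O(\ell)$ below is at most $\mu$.

\emph{Step 1: negligible terms.} For $\varphi\in H^1(\mathbb T_\Lambda)$ with zero mean, $\|\varphi\|_{L^6}\le C\|\nabla\varphi\|$ uniformly in $\Lambda$. By the trace theorem, the $L^2$ norm of $\varphi$ on each horizontal section of $\Omega$ is at most $C\|\nabla\varphi\|$. Hence
\begin{equation}\label{e:thin}
\Big|\int F\varphi\Big|\le Ch\|F\|_{L^\infty}\|\nabla\varphi\|\qquad\text{if }F\text{ is supported in }\Omega .
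\end{equation}
Call a field \emph{negligible} if it has the form $\dv G+F+\nabla p$, where $F$ is supported in $\Omega$ and
\[
\|G\|_{L^2(\mathbb T_\Lambda\times I)}\la h^{3/2}\ell^{1/2},\qquad F\la h^{1/2}\ell^{1/2}.
\]
The bound on $G$ holds, in particular, if $G$ is supported in $\Omega$ and $G\la h\ell^{1/2}$. By \eqref{e:thin}, a negligible part of $\N(u)$ contributes $O(h\ell)$ to \eqref{e:cost}. We write $\equiv$ for equality up to a negligible field.

\emph{Step 2: the potential flow.} Since $U$ has zero mean, $q:=\PP U-U$ equals $\nabla\phi$, where $-\Delta\phi=\dv_xU$. We claim that
\begin{equation}\label{e:q}
\|q\|+\|q\|_{L^\infty}\la h,\qquad\text{and in }\Omega:\quad\nabla_xq\la h,\quad q_3-hv\la h^2 .
\end{equation}
Differentiating the equation for $\phi$ in $x$ and using \eqref{e:thin}, we get $\|\nabla_x^kq\|\la h$ for $k\le9$. Since $\partial_yq'=\nabla_xq_3$, the embedding $H^1_yH^2_x\subset L^\infty$ gives $\nabla_x^kq'\la h$ everywhere for $k\le2$. Next, $\phi$ is even in $y$, so $q_3=0$ at $y=0$. Integrating $\partial_yq_3=-\dv_xU-\dv_xq'$ gives $|q_3-hv|+|\nabla_x(q_3-hv)|\la h|y|$. Finally, for $1\le|y|\le\Lambda/2$ the mean value property of harmonic functions gives $|q|\le C\|q\|$. This proves \eqref{e:q}.

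\emph{Step 3: the waves.} Choose $M\in[1/\mu,2/\mu]$ so that $I$ splits into intervals $I_j$ of length $4Mh$. Cover $(-R_0,R_0)^3$, in the variables $(x,Y)$, by a grid of cubes $Q$ of side $\ell$. For each cube take $\psi=\psi_Q\in C_c^\infty(Q)$ with $0\le\psi\le1$ and $|\nabla_{x,Y}^k\psi|\le C_k\ell^{-2k}$, equal to $1$ outside a subset of measure $C\ell|Q|$. Let $\sigma_{Qj}$ and $S_{Qj}$ be the values of $\partial_YU$ and $S$ at the center of $Q\times I_j$. Apply Lemma~\ref{l:wave} to these values, and place one of the two waves in each half of $I_j$, as follows.

If $t_0$ is the midpoint of that half, put $s=(t-t_0)/h\in(-M,M)$ and
\[
\Phi=\kappa\cdot\big(x-(t-t_0)U\big),\qquad A=\frac{b\times\xi}{|\xi|^2},\qquad
w=h^{1/2}N^{-1}\operatorname{curl}\big(\psi A\sin N\Phi\big).
\]
These pieces have disjoint supports. Together they define a smooth divergence-free field $w$, supported in $\Omega$. We estimate one piece at a time, and write $\sigma=\sigma_{Qj}$ and $D_t=\partial_t+U\cdot\nabla$. Then
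\begin{equation}\label{e:phase}
\begin{gathered}
\nabla\Phi-\xi=-s\,\kappa\cdot(\partial_YU-\sigma)\,e-hs\nabla_x(\kappa\cdot U)\la\ell,\\
D_t\Phi=-hs\,\kappa\cdot D_tU\la h .
\end{gathered}
\end{equation}
Since $|\xi|^{-1}\la1$, we have $|\nabla\Phi|\ge|\xi|/2$ on the support of the piece.

Say that an amplitude $g$, supported where the piece is, has \emph{size} $B$ if $\nabla_{x,Y}^kg\la B\ell^{-2k}$ for $k\le3$. For $n=1,2$,
\[
ge^{inN\Phi}=\dv\big(G(g)e^{inN\Phi}\big)-\big(\dv G(g)\big)e^{inN\Phi},\qquad
G(g):=\frac{g\otimes\nabla\Phi}{inN|\nabla\Phi|^2}.
\]
The map $g\mapsto\dv G(g)$ uses one derivative and gains a factor $(Nh\ell^2)^{-1}\le h^{1/2}\ell^{-2}$. Let $g$ have size $h^{-1/2}$, and apply the identity three times. The second and third tensors are $O(h^{3/2}\ell^{-2})$, and the last remainder is $O(h\ell^{-6})$. Therefore
\begin{equation}\label{e:osc}
ge^{inN\Phi}\equiv\dv\big(G(g)e^{inN\Phi}\big),\qquad\text{and}\qquad ge^{inN\Phi}\equiv0\ \text{ if $g$ has size }h^{-1/2}\ell .
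\end{equation}

Since $\xi\times A=b$, we have
\begin{equation}\label{e:w}
\begin{gathered}
w=h^{1/2}\big((\psi b+g_1)\cos N\Phi+g_2\sin N\Phi\big),\\
g_1=\psi(\nabla\Phi-\xi)\times A,\qquad g_2=N^{-1}\nabla\psi\times A.
\end{gathered}
\end{equation}
By \eqref{e:phase} and the inequality $h^{1/2}\ell^{-2}\le\ell$, the amplitudes $g_i$, $hD_tg_i$, $hD_t\psi$, $hN\psi D_t\Phi$, and $\psi(\partial_YU-\sigma)$ all have size $\ell$. Thus \eqref{e:osc} gives
\begin{align*}
\partial_tw+\dv(U\otimes w+w\otimes U)&=D_tw+h^{-1}w_3\partial_YU+w'\cdot\nabla_xU+w\dv_xU\\
&\equiv h^{-1/2}\psi\,(\dot b+b_3\sigma)\cos N\Phi .
\end{align*}
For the same reason, $h^{-1/2}\psi\pi\xi\cos N\Phi\equiv\nabla(h^{-1/2}N^{-1}\psi\pi\sin N\Phi)\equiv0$. Using \eqref{e:osc} once more, we obtain
\begin{equation}\label{e:lin}
\partial_tw+\dv(U\otimes w+w\otimes U)\equiv\dv G_*,\qquad\nu^{-1}|G_*|^2\le4|r|^2/|\xi|^2,
\end{equation}
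where $G_*=\operatorname{Re}\big(G(h^{-1/2}\psi r)e^{iN\Phi}\big)$ and we used $\nu hN^2=1$. Differentiating \eqref{e:w} also gives
\begin{equation}\label{e:diss}
\nu|\nabla w|^2\le2|\xi|^2|b|^2+O(\ell).
\end{equation}

Next, $w\otimes w=\frac h2\psi^2\,b\otimes b\,(1+\cos2N\Phi)+O(h\ell)$. The divergence of the oscillating part is
\[
\tfrac h2\,b\,(b\cdot\nabla\psi^2)\cos2N\Phi-hN\psi^2\,b\,\big(b\cdot(\nabla\Phi-\xi)\big)\sin2N\Phi .
\]
Both amplitudes have size $h^{-1/2}\ell$, so this is negligible. The divergence of the other part is $\partial_YP+\nabla(\frac h2\psi^2b_3^2)+O(h\ell^{-2})$, where $P:=\frac12\psi^2b_3b'$. Hence
\begin{equation}\label{e:quad}
\dv(w\otimes w)\equiv\partial_YP .
\end{equation}
From now on $G_*$ and $P$ denote the sums over all pieces.

\emph{Step 4: averaging in time.} On $I_j$ put $\bar S=\varrho(t)\sum_Q\psi_Q^2S_{Qj}$. Here $\varrho$ is smooth, is compactly supported inside $I_j$, has average $1$, and satisfies $0\le\varrho\le2$ and $\int_{I_j}|\varrho-1|^2\le C\ell|I_j|$. Then $\bar S-S$ has norm $O(\ell^{1/2})$ in $L^2(dx\,dY\,dt)$, so
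\begin{equation}\label{e:Sbar}
\partial_Y(\bar S-S)=\partial_y\big(h(\bar S-S)\big)\equiv0 .
\end{equation}
By \eqref{e:wave}, $\bar S-P$ has zero integral over each $I_j$. Define
\[
\Theta=h\int_{-1}^t(\bar S-P)\,dt',\qquad z=\partial_y\Theta-(\dv_x\Theta)\,e .
\]
The field $z$ is smooth, divergence-free, and supported in $\Omega$, and it vanishes near the ends of each $I_j$. We have $\nabla_{x,Y}^k\Theta\la h^2\ell^{-2k}$ and $\nabla_x\partial_t\Theta\la h\ell^{-2}$. Consequently,
\begin{equation}\label{e:z}
z\la h\ell^{-2},\quad z_3\la h^2\ell^{-2},\quad\nabla_{x,Y}z\la h\ell^{-4},\quad\partial_tz\equiv\partial_Y(\bar S-P).
\end{equation}

\emph{Step 5: conclusion.} Let $u=\PP U+z+w=U+\tilde q+w$, where $\tilde q=q+z$. Then $u$ takes values in $H$, it equals $\PP U$ near the ends of $I$, and $\|u-U\|^2\la h^2$. By \eqref{e:q} and \eqref{e:z}, the tensors $\tilde q\otimes\tilde q$, $\tilde q\otimes w$, and $w\otimes\tilde q$ have norms $O(h^2\ell^{-2})$ in $L^2$, so their divergences are negligible. In $\dv(U\otimes\tilde q+\tilde q\otimes U)$ the terms with horizontal derivatives are $O(h\ell^{-4})$. The only other term is $\partial_y(\tilde q_3U)$, and $\tilde q_3=hv+O(h^2\ell^{-2})$ in $\Omega$. As $\partial_tq$ is a gradient, \eqref{e:sheet} yields
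\[
\partial_t(U+q)+\dv(U\otimes U+U\otimes\tilde q+\tilde q\otimes U)\equiv\partial_tU+\dv_x(U\otimes U)+\partial_Y(vU)=-\partial_YS .
\]
Adding \eqref{e:lin}, \eqref{e:quad}, and the last relation in \eqref{e:z}, and using \eqref{e:Sbar}, we arrive at
\[
\N(u)\equiv\dv G_* .
\]
Moreover, $\nu\|\nabla\PP U\|^2\le\nu\|\nabla U\|^2\le Ch\mu^{1/2}$ and $\nu\|\nabla z\|^2\la h\ell$. By \eqref{e:lin}, \eqref{e:diss}, and \eqref{e:wave}, the left side of \eqref{e:cost} is at most
\[
Ch\sum_{Q,j}|Q||I_j|\Big(|S_{Qj}\cdot\sigma_{Qj}|+\frac{|S_{Qj}|}M\Big)+Ch\mu^{1/2}+O(h\ell).
\]
The first terms form a Riemann sum equal to $W+O(\ell)$, and $|S_{Qj}|/M\le\mu^{3/4}$. This proves \eqref{e:cost}.
\end{proof}

\section{3D Navier-Stokes equations}

Fix a viscosity $\nu>0$ and a period $L>0$, and consider on $\mathbb T_L$ the equations
\begin{equation}\label{e:NSE}
\partial_tu-\nu\Delta u+\PP\dv(u\otimes u)=f,\qquad f\in L^2_{\mathrm{loc}}(V').
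\end{equation}
As in \cite{C,CL}, a Leray-Hopf solution is a weakly continuous $H$-valued function in $L^2_{\mathrm{loc}}(V)$ that satisfies \eqref{e:NSE} in the sense of distributions and obeys
\begin{equation}\label{e:EI}
\|u(t)\|^2+2\nu\int_{t_0}^t\|\nabla u\|^2\,ds\le\|u(t_0)\|^2+2\int_{t_0}^t\langle f,u\rangle\,ds
\end{equation}
for a.e.\ $t_0$ and all $t\ge t_0$.

\begin{theorem}\label{t:jump}
For every $\delta>0$ there exist $E>0$, a force $f_0$ with $\int_\R\|f_0\|_{V'}^2\,dt<\delta$, and a Leray-Hopf solution $u_0$ of \eqref{e:NSE} on $\R$ with this force, such that:
\begin{itemize}
\item[(a)] $u_0$ and $f_0$ are smooth for $t\ne0$ and vanish for $t\notin(-\delta,0)$;
\item[(b)] as $t\uparrow0$, we have $\|u_0(t)\|^2\to E$, and $|u_0(t)|^2$ converges weakly to a point mass $E$ at the origin;
\item[(c)] \eqref{e:EI} holds for all $t_0\le t$, and its two sides differ by $E$ when $t_0<0\le t$.
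\end{itemize}
\end{theorem}
\begin{proof}
We first work with viscosity $1$ on a large torus $\mathbb T_\Lambda$. Choose $a\in(3/8,2/5)$ with $8a-3\le\beta(2-5a)$, and then $\epsilon>0$ with $200\epsilon<8a-3$. Let $(U,S)$ be given by Proposition~\ref{p:sheet}. For $\tau=2^{-n}$ put
\[
h=\tau^{2-5a},\qquad\mu=\tau^{8a-3},\qquad\nu_n=\mu h^2=\tau^{1-2a}.
\]
There is $n_0$, independent of $\Lambda\ge5R_0$, such that $2^{1-n_0}\le\tau_0$ and, for $n\ge n_0$, Proposition~\ref{p:cost} applies to $(U_\tau,S_\tau)$ on the torus of period $\Lambda\tau^{-a}$. Call the resulting field $u_n$, and define
\[
u(x,y,t)=\tau^{a-1}u_n(\tau^{-a}x,\tau^{-a}y,t/\tau),\qquad-\tau\le t\le-\tau/2 .
\]
This change of variables takes $U_\tau^h$ to $U$. Thus $u=\PP U$ near the ends of each dyadic interval, and the pieces join smoothly. It multiplies the squared $L^2$ norm by $\tau^{5a-2}=h^{-1}$, so $\|u-U\|^2\le h^{1/2}$. In addition,
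\begin{align*}
\int_{-\tau}^{-\tau/2}\big(\|\nabla u\|^2+\|\N(u)\|_{V'}^2\big)dt
&=h^{-1}\int_{-1}^{-1/2}\big(\nu_n\|\nabla u_n\|^2+\nu_n^{-1}\|\N(u_n)\|_{V'}^2\big)dt\\
&\le C\big(\tau^{\epsilon/2}+\tau^{(8a-3)/2}\big),
\end{align*}
which is summable in $n$.

On $[-2^{1-n_0},-2^{-n_0}]$ let $u=\chi(t)\PP U$, where $\chi$ is smooth, equal to $0$ near the left end and to $1$ near the right end. The corresponding integral is bounded independently of $\Lambda$, by the estimates $\|F\|_{V'}\le C\|F\|_{L^{6/5}}$ and $\|\PP U\|_{L^4}\le C\|U\|_{H^1}$. Set $u=0$ at all other times, and let $f=\PP\N(u)-\Delta u$ for $t\ne0$. Then
\[
\int_\R\big(\|\nabla u\|^2+\|f\|_{V'}^2\big)\,dt\le C_0,
\]
with $C_0$ independent of $\Lambda$.

As $t\uparrow0$, we have $\|u-U\|\to0$ and $\|U\|^2\to E_0$, while the support of $U$ shrinks to the origin. Hence (b) holds for $u$, and $u(t)\to0=u(0)$ weakly. So $u$ is weakly continuous and solves \eqref{e:NSE} across $t=0$. The energy equality holds for $t_0\le t<0$ by smoothness. Since $\langle f,u\rangle$ is integrable, letting $t\uparrow0$ in it gives (c).

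Finally, let $\lambda=\Lambda/L$ and $u_0=\nu\lambda\,u(\lambda x,\lambda y,\nu\lambda^2t)$. This is a solution on $\mathbb T_L$ with viscosity $\nu$, and its force satisfies $\int\|f_0\|_{V'}^2\,dt\le\nu^3C_0/\lambda$. It remains to take $\Lambda$ large.
\end{proof}

\begin{remark}\rm
By weak-strong uniqueness \cite{Se}, any Leray-Hopf solution with force $f_0$ that is at rest before time $-\delta$ equals $u_0$ up to time $0$. So none of them satisfies the energy equality. Also, $-u_0(-t)$ solves \eqref{e:NSE} with the force $(f_0+2\nu\Delta u_0)(-t)\in L^2(\R;V')$. It is a weak solution in $L^\infty(H)\cap L^2(V)$ that starts from rest and violates the energy inequality.
\end{remark}

Now let $f\in L^2_{\mathrm{loc}}([0,\infty);V')$ be translation compact. This means that the closure $\Sigma$ of $\{f(\cdot+s):s\ge0\}$ in this space is compact. Let $X$ be a closed ball in $H$ centered at $0$; it is absorbing if its radius is large. Define $\Dc([0,\infty))$ as the set of Leray-Hopf solutions with values in $X$ and with a force in $\Sigma$. This determines an evolutionary system $\Dc_f$. For a time-independent force it is the system studied in \cite{C}.

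The system $\Dc_f$ satisfies A1--A3; see \cite{CV,CL}. Indeed, trajectories are bounded in $L^2_{\mathrm{loc}}(V)$ and their time derivatives in $L^{4/3}_{\mathrm{loc}}(V')$, and strong convergence of the forces allows one to pass to the limit in \eqref{e:EI}. This gives A1 and A3. Property A2 follows from the bound $\|u(t)\|^2\le\|u(t_0)\|^2+(2\nu)^{-1}\int_{t_0}^t\|g\|_{V'}^2\,ds$, where $g\in\Sigma$ is the force, and from the compactness of $\Sigma$. Thus Theorem~\ref{t:track} applies to $\Dc_f$ with no further hypothesis. The next theorem shows that the terms $\sqrt J$ in it cannot be dropped.

\begin{theorem}\label{t:NSE}
Let $0<\delta\le\frac12$, let $u_0,f_0,E$ be as in Theorem~\ref{t:jump}, and let $X$ contain the range of $u_0$.
\begin{itemize}
\item[(a)] There is a $1$-periodic force $f$ with $\int_0^1\|f\|_{V'}^2\,dt<\delta$ for which $J\ge E$. The weak global attractor of $\Dc_f$ is not strongly compact, and no strongly compact set is strongly attracting.
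\item[(b)] There are a translation compact force $f$ with $\sup_t\int_t^{t+1}\|f\|_{V'}^2\,ds<\delta$, a trajectory $u$ of $\Dc_f$, and times $T_n\to\infty$ such that
\[
\sup_{T_n-1\le t\le T_n}\|u(t)-v(t)\|\ge\tfrac12\sqrt E\qquad\text{for all $n$ and all }v\in\K .
\]
Moreover, the weak omega-limit set of $u$ does not attract $u$ strongly.
\end{itemize}
\end{theorem}
\begin{proof}
For (a), extend $u_0$ and $f_0$ periodically from $(-1,0]$. We obtain a complete trajectory with an energy jump $E$, and \eqref{e:lower} applies.

For (b), let $T_n=2^n$, $n\ge1$, and take points $z_n\ne0$ of $\mathbb T_L$ with $z_n\to0$. Put
\[
u(t)=\sum_nu_0(\cdot-z_n,t-T_n),\qquad f(t)=\sum_nf_0(\cdot-z_n,t-T_n).
\]
Since $f_0(\cdot-z_n)\to f_0$ in $L^2(\R;V')$, the force $f$ is translation compact. The set $\Sigma$ consists of the forward translates of $f$ and the restrictions of time translates of $f_0$, including $0$.

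Let $v\in\K$. Its force $g$ satisfies $g(\cdot+T)|_{[0,\infty)}\in\Sigma$ for all $T\in\R$. These restrictions cannot be translates $f(\cdot+s_T)$ with $s_T\ge0$. Indeed, the gaps $T_{n+1}-T_n$ increase, so $s_T-T$ would be constant, which is impossible as $T\to-\infty$. Hence $g=0$ or $g=f_0(\cdot-s)$ for some $s$. By \eqref{e:EI} and the Poincar\'e inequality, the bounded solution $v$ vanishes until its force starts to act. In the second case, weak-strong uniqueness then gives $v(t)=u_0(t-s)$ for $t\le s$. Let $d$ be the supremum in (b). There are three cases.
\begin{itemize}
\item Suppose $g=0$ or $s\le T_n-1$. Since $u=0$ on $[T_n-1,T_n-\frac12]$, we have $\|v\|\le d$ there, and by \eqref{e:EI} also at all later times. Letting $t\uparrow T_n$ gives $\sqrt E\le2d$.
\item Suppose $s>T_n-1$ and $s\ne T_n$. As $t\uparrow\min(s,T_n)$, one of $u(t),v(t)$ converges strongly, while the other tends weakly to $0$ with energy tending to $E$. Hence $d^2\ge E$.
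\item Suppose $s=T_n$. Then $u$ and $v$ concentrate at the distinct points $z_n$ and $0$, so $d^2\ge2E$.
\end{itemize}

Finally, the weak omega-limit set of $u$ is $\mathcal O=\{u_0(s):s\in\R\}$. Any sequence in $\mathcal O$ has a subsequence that either converges strongly or concentrates at the origin. In both cases it is asymptotically orthogonal to $u(t_k)$ whenever $t_k\uparrow T_n$. Therefore $\liminf_{t\uparrow T_n}\operatorname{dist}(u(t),\mathcal O)\ge\sqrt E$ for every $n$.
\end{proof}

\begin{remark}\rm
Theorem~\ref{t:NSE} rules out a compact strong attractor. It does not rule out a noncompact one, but for the force in (b) such an attractor would require a singularity of the unforced equations. Suppose that zero is the only Leray-Hopf solution of the unforced 3D NSE with zero initial value; this is not known, since \eqref{e:EI} is required only for a.e.\ $t_0$. Then the proof above shows that $\Aw=\mathcal O$. As $\mathcal O$ is not strongly attracting, $\As$ does not exist.
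\end{remark}

\end{document}
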